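\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{On the Exact Asymptotics of Divergence Tests and\\ the Higher-Order Limits of Universal Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider testing a known distribution $P$ on $k$ letters against an unknown alternative $Q$ from $n$ independent samples, at a fixed type-I error. A divergence test accepts $P$ when some divergence between the empirical distribution and $P$ is small; the Hoeffding test is the best-known example. Harsha, Ravi, and Koch found the terms of order $n$ and $\sqrt n$ in the logarithm of the type-II error of these tests. This work shows that the next term is $\frac k4\ln n$ for every divergence. For $k\ge3$, it determines the type-II error up to a factor $1+o(1)$, for every $P$ and $Q$ with full support. It then derives matching limits for arbitrary tests. Pareto-optimal second-order terms correspond to convex bodies. For every such body, the best uniform third-order term is given by a rate-distortion problem and never exceeds $\frac k4\ln n$. For smooth bodies and $k\geq 3$, one integral inequality characterizes all achievable constant terms. It follows that no test improves uniformly on a divergence test by a constant factor. The minimax type-II error over alternatives at a given KL divergence from $P$ is also obtained up to a factor $1+o(1)$.
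\end{abstract}

\section{Introduction}
Consider $n$ independent and identically distributed (i.i.d.) observations $Z^n$ from an alphabet of size $k$. We wish to decide whether they were drawn from a known distribution $P$ or from some other, unknown, distribution $Q$. The \emph{Hoeffding test} \cite{H65} accepts $P$ when the Kullback-Leibler (KL) divergence $D_{\KL}(P_{Z^n}\|P)$ of the type $P_{Z^n}$ from $P$ is below a threshold. A \emph{divergence test} \cite{HRK24} does the same with a general divergence $D$.

We study the type-II error $\beta_n$ when the type-I error is at most $\epsilon\in(0,1)$. Write
\begin{equation}
D_Q\triangleq D_{\KL}(P\|Q),\quad V_Q\triangleq\sum_{i=1}^kP_i\Bigl(\ln\frac{P_i}{Q_i}-D_Q\Bigr)^2,\quad M_Q\triangleq\sum_{i=1}^kP_i\Bigl(\ln\frac{P_i}{Q_i}-D_Q\Bigr)^3.
\end{equation}
If $Q$ is known, the Neyman-Pearson test attains \cite{S62,T14}
\begin{equation}\label{eq:NP}
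-\ln\beta_n=nD_Q-\sqrt{nV_Q}\,\mathsf Q_{\mathcal N}^{-1}(\epsilon)+\tfrac12\ln n+O(1)
\end{equation}
where $\mathsf Q_{\mathcal N}$ is the standard Normal tail probability. For divergence tests, Harsha, Ravi, and Koch \cite{HRK24} proved that
\begin{equation}\label{eq:HRK}
-\ln\beta_n=nD_Q-\sqrt{nqS_Q}+o(\sqrt n)
\end{equation}
with $q$ and $S_Q$ as defined in Section~\ref{sec:model}. They reduced the remainder to $O(\ln n)$ for the KL divergence, the $\alpha$-divergences, and the squared Mahalanobis distance. In this paper, we reduce it to $o(1)$ for every divergence when $k\ge3$, and we determine how much any other test can gain at each order.

\subsection{Related Work}
The expansion \eqref{eq:HRK} was first obtained for a smaller class of divergences in \cite{HRK22}. It was recently carried over to two-sample tests, again with remainder $o(\sqrt n)$ \cite{HRK26}.

The closest higher-order result is due to Moulin and Johnstone \cite{MJ15}, who tested a known distribution against an unknown member of a regular exponential family.\footnote{We did not have the full texts of \cite{MJ15,HM14,W18} at hand. We describe them from recollection and from the summaries in \cite{VE26,HRK24}. Our proofs do not use them.} They identified the logarithmic and constant terms for Rao's score test, and gave an expansion with an $O(1)$ remainder for the generalized likelihood-ratio test. On a finite alphabet, these two tests are Pearson's chi-square test and the Hoeffding test. We therefore claim no novelty for the logarithmic term of these two tests, or for the non-oscillating constant of Pearson's test.

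As for arbitrary tests, Huang and Moulin \cite{HM14} determined the achievable log-error probabilities up to $O(1)$ when there are finitely many alternatives. Watanabe \cite{W18} studied Pareto optimality of the second-order term. Vera-Sig\"uenza and Esposito \cite{VE26} obtained exponents and polynomial refinements for convex classes of hypotheses. The sets of alternatives considered here surround $P$, so they are neither finite nor convex.

Our proofs build on several classical ideas. Tilting followed by a local analysis at a dominating point is standard for sharp large deviations of fixed sets \cite{BR60,N83,I95}. Here, the acceptance region shrinks with $n$. That lattice effects on the null distribution are smaller than $n^{-1/2}$ for curved regions goes back to Esseen \cite{E45}; see \cite{UZ09} for power divergences. Proving optimality by averaging over a surface of alternatives is due to Wald \cite{W43}.

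\subsection{Contributions and Outline}
Our contributions are the following.
\begin{enumerate}
\item For every divergence, the third-order term is $\frac k4\ln n$. For $k\ge3$, we find the constant term and the lattice correction (Theorem~\ref{thm:exact}). The constant depends on the third derivatives of $D$, and it separates tests that \eqref{eq:HRK} cannot distinguish.
\item For every Pareto-optimal second-order term, we find the best uniform third-order term over all tests, up to $O(1)$ (Theorem~\ref{thm:third}). It lies between $\frac12\ln n$ and $\frac k4\ln n$.
\item For every smooth such second-order term and $k\ge3$, we characterize all achievable constant terms (Theorem~\ref{thm:region}). This shows that divergence tests are unimprovable up to a factor $1+o(1)$ (Corollary~\ref{cor:opt}). It also gives the exact asymptotics of the minimax type-II error (Corollary~\ref{cor:minimax}).
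\item We show that uniformity in $Q$ cannot be dropped from these converses (Proposition~\ref{prop:hodges}).
\end{enumerate}
Section~\ref{sec:model} introduces the setting, Section~\ref{sec:results} states the results, and Section~\ref{sec:num} gives a numerical example. Section~\ref{sec:proofs} contains the proofs, with three lemmas proved in the appendices. Section~\ref{sec:concl} concludes.

\subsection{Notation}
We put $d\triangleq k-1$ and $x_+\triangleq\max\{x,0\}$. The unit sphere and closed unit ball of $\R^d$ are $\Sp$ and $\Ba$, and $du$ is the surface measure on $\Sp$. The standard Gaussian measure on $\R^d$ is $\gamma$, and its density is $g$. A \emph{convex body} is a compact convex set $\K\subset\R^d$ with nonempty interior. Its support function is $H(\theta)\triangleq\max_{y\in\K}\theta\cdot y$. Unless indicated otherwise, $\Pr$ and $\E$ refer to $Z^n\sim P^n$.

\section{Divergence and Divergence Test}\label{sec:model}
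\subsection{Problem Setting}
Let $\mathcal P$ be the set of strictly positive distributions on an alphabet $\mathcal Z$ of size $k\ge2$. Boldface denotes the vector of the first $d$ components of a distribution. Fix $P\in\mathcal P$ and $0<\epsilon<1$.

A \emph{test} is a function $\phi\colon\mathcal Z^n\to[0,1]$ giving the probability of accepting $P$. It has \emph{level} $\epsilon$ if $\E[\phi]\ge1-\epsilon$. Its type-II error at $Q\in\mathcal P\setminus\{P\}$ is $\beta_n(\phi,Q)\triangleq\sum_{z^n}Q^n(z^n)\phi(z^n)$.

Let $\Sigma$ be the $d\times d$ Fisher information matrix, with entries $\one\{i=j\}/P_i+1/P_k$. Let $\mathbf c$ have components $c_i\triangleq\ln(P_i/Q_i)-\ln(P_k/Q_k)$, and define
\begin{equation}
X\triangleq n\Sigma^{1/2}(\mathbf P_{Z^n}-\mathbf P),\qquad Y\triangleq X/\sqrt n,\qquad\theta_Q\triangleq-\Sigma^{-1/2}\mathbf c.
\end{equation}
Then $Y$ has mean zero and identity covariance, and $|\theta_Q|^2=V_Q$. The likelihood ratio is $Q^n(Z^n)/P^n(Z^n)=e^{-nD_Q+\theta_Q\cdot X}$, so
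\begin{equation}\label{eq:tilt}
\beta_n(\phi,Q)=e^{-nD_Q}\,\E\bigl[\phi\,e^{\theta_Q\cdot X}\bigr].
\end{equation}
The map $Q\mapsto\theta_Q$ is a homeomorphism of $\mathcal P$ onto $\R^d$. For $s>0$ and $u\in\Sp$, we write $Q_{s,u}$ for the alternative with $\theta_Q=su$.

\subsection{Divergence}
We need two properties of a divergence $D$, and both follow from the definition in \cite{HRK24}. First, $T\mapsto D(T\|P)$ is bounded away from zero outside every neighborhood of $P$. (Types at which $D$ is undefined are rejected.) Second,
\begin{equation}\label{eq:taylor}
D(T\|P)=\xi^\T A\xi+C_D(\xi)+O(|\xi|^4),\qquad\xi=\mathbf T-\mathbf P\to0
\end{equation}
for a positive-definite matrix $A$ and a cubic form $C_D$. We define
\begin{equation}
B\triangleq\Sigma^{-1/2}A\Sigma^{-1/2},\qquad\mathbf b\triangleq A^{-1}\mathbf c,\qquad S_Q\triangleq\mathbf c^\T A^{-1}\mathbf c
\end{equation}
and we let $q>0$ solve $\gamma\{y\colon y^\T By\le q\}=1-\epsilon$. This is the generalized chi-square quantile of \cite{HRK24}.

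\subsection{Divergence Test}
The divergence test with threshold $r$ accepts $P$ if $D(P_{Z^n}\|P)<r$. Its acceptance regions are nested, so there is a smallest one of level $\epsilon$. We denote that test by $\phi_n^D$. It is the best choice for every $Q$, and we write $\beta_n^D(Q)\triangleq\beta_n(\phi_n^D,Q)$.

\section{Higher-Order Asymptotics}\label{sec:results}
\subsection{The Third-Order and Constant Terms of Divergence Tests}
Let $h_Q\triangleq\inf\{t>0\colon t\in\mathbf c^\T\Z^d\}$. This is the span of the log-likelihood ratio if that is a lattice random variable, and zero otherwise. For $k\ge3$, put $\Psi_0\equiv1$ and
\begin{equation}
\Psi_h(\tau)\triangleq\frac{h}{\Gamma(k/2)}\sum_{j\in\Z}(\tau+jh)_+^{k/2-1}e^{-(\tau+jh)},\qquad h>0.
\end{equation}
This function is continuous, positive, and $h$-periodic, with mean one.

\begin{theorem}\label{thm:exact}
Let $D$ be a divergence.
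\begin{enumerate}
\item For $k\ge2$, uniformly on compact subsets of $\mathcal P\setminus\{P\}$,
\begin{equation}\label{eq:O1}
-\ln\beta_n^D(Q)=nD_Q-\sqrt{nqS_Q}+\frac k4\ln n+O(1).
\end{equation}
\item For $k\ge3$ and every $Q\in\mathcal P\setminus\{P\}$,
\begin{equation}\label{eq:exact}
-\ln\beta_n^D(Q)=nD_Q-\sqrt{nqS_Q}+\frac k4\ln n+\kappa_D(Q)-\ln\Psi_{h_Q}(\tau_n)+o(1)
\end{equation}
where $\tau_n\triangleq\sqrt{nqS_Q}+qC_D(\mathbf b)/(2S_Q)-n\mathbf c^\T\mathbf P$ and
\begin{equation}\label{eq:kappaD}
\kappa_D(Q)\triangleq\frac12\ln(2\pi\det B)+\frac k4\ln S_Q-\frac{k-2}4\ln q+\frac{q}{2S_Q}\bigl(\mathbf b^\T\Sigma\mathbf b-C_D(\mathbf b)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sub:pf1}.\end{IEEEproof}

Compared with \eqref{eq:NP}, the third-order term is larger by $\frac{k-2}4\ln n$. This recovers a small part of the loss in the second-order term.

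\begin{corollary}\label{cor:f}
Let $k\ge3$ and $D(T\|P)=\sum_iP_if(T_i/P_i)$, where $f$ is smooth and convex with $f(1)=0$ and $f''(1)>0$. Let $q_0$ be the $(1-\epsilon)$-quantile of the chi-square distribution with $k-1$ degrees of freedom. Then $qS_Q=q_0V_Q$ and
\begin{equation}
\kappa_D(Q)=\frac12\ln(2\pi)+\frac k4\ln V_Q-\frac{k-2}4\ln q_0+\frac{q_0}2-\frac{f'''(1)}{f''(1)}\,\frac{q_0M_Q}{6V_Q}.
\end{equation}
In particular, if $h_Q=0$, the ratio of the type-II errors of the Hoeffding test and Pearson's test tends to $\exp\{-q_0M_Q/(6V_Q)\}$.
\end{corollary}
\begin{IEEEproof}
Scaling $D$ changes neither the test nor \eqref{eq:kappaD}, so assume $f''(1)=2$. Then $A=\Sigma$, $q=q_0$, and $b_i=P_i(\ln(P_i/Q_i)-D_Q)$. Hence $S_Q=\mathbf b^\T\Sigma\mathbf b=V_Q$ and $C_D(\mathbf b)=f'''(1)M_Q/6$. The ratio $f'''(1)/f''(1)$ equals $-1$ for the Hoeffding test and $0$ for Pearson's test.
\end{IEEEproof}

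\subsection{Comparison with Arbitrary Tests}
We first recall which second-order terms are possible; cf.\ \cite{HM14,W18}.

\begin{remark}\label{rem:second}
Suppose that level-$\epsilon$ tests satisfy $-\ln\beta_n(\phi_n,Q)\ge nD_Q+\sqrt n\beta''(Q)-o(\sqrt n)$ for every $Q\neq P$, with $\beta''$ finite. By \eqref{eq:tilt} and Markov's inequality, $\E[\phi_n\one\{\theta_Q\cdot Y>\eta-\beta''(Q)\}]\to0$ for all $\eta>0$. By the central limit theorem, any finite intersection of the half-spaces $\{y\colon\theta_Q\cdot y\le-\beta''(Q)\}$ then has Gaussian measure at least $1-\epsilon$. The same holds for the intersection $\K$ of all of them, since a countable subfamily suffices. Thus $\beta''(Q)\le-H(\theta_Q)$ for a convex body with $\gamma(\K)\ge1-\epsilon$. Conversely, accepting when $Y$ lies in a slight enlargement of $\K$ attains $-H(\theta_Q)$. The Pareto-optimal second-order terms therefore correspond to the convex bodies with $\gamma(\K)=1-\epsilon$. Divergence tests correspond to centered ellipsoids.
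\end{remark}

Fix a convex body with $\gamma(\K)=1-\epsilon$, and fix $s>0$. The best third-order term that can be guaranteed on the alternatives with $V_Q=s^2$ is
\begin{equation}
T_n\triangleq\max_{\phi}\min_{Q\colon V_Q=s^2}\bigl\{-\ln\beta_n(\phi,Q)-nD_Q+\sqrt nH(\theta_Q)\bigr\}
\end{equation}
where $\phi$ ranges over all level-$\epsilon$ tests. Let $\omega$ be the probability measure on $\partial\K$ whose density with respect to surface measure is proportional to $g$. Define
\begin{equation}
F(\lambda)\triangleq\inf_\mu\int_{\partial\K}-\ln\left(\int_\Sp e^{-\lambda(H(u)-u\cdot y)}\mu(du)\right)\omega(dy)
\end{equation}
where $\mu$ ranges over the probability measures on $\Sp$. This is the Lagrangian form of the rate-distortion function of the source $\omega$ under the distortion $H(u)-u\cdot y$ \cite{B71}.

\begin{theorem}\label{thm:third}
For $k\ge2$, every $s>0$, and every convex body with $\gamma(\K)=1-\epsilon$,
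\begin{equation}
T_n=\tfrac12\ln n+F(s\sqrt n)+O(1).
\end{equation}
Moreover, $0\le F(\lambda)\le\frac{k-2}2\ln\lambda+O(1)$ as $\lambda\to\infty$. In particular, $T_n\le\frac k4\ln n+O(1)$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sub:pf2}.\end{IEEEproof}

For a polytope, $F$ is bounded, as one sees by taking $\mu$ uniform on the facet normals. By Theorem~\ref{thm:exact}, divergence tests attain the other extreme.

We next turn to the constant term. Call $\K$ \emph{smooth} if $H$ is infinitely differentiable away from the origin and, for each $u\in\Sp$, the restriction $R(u)$ of $\nabla^2H(u)$ to $u^\perp$ is positive definite. Equivalently, $\partial\K$ is smooth with positive curvature. Let $y(u)\triangleq\nabla H(u)$ be the boundary point with outer normal $u$, and let $J(u)\triangleq\det R(u)$. Define
\begin{align}
\nu(du)&\triangleq g(y(u))J(u)\,du\\
\kappa_\K(Q_{s,u})&\triangleq\tfrac12\ln(2\pi)+\tfrac12|y(u)|^2-\tfrac12\ln J(u)+\tfrac k2\ln s\label{eq:kappaK}\\
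p_\K&\triangleq\int_\K g(y)p(y)\,dy,\qquad p(y)\triangleq\sum_{i=1}^k\Bigl(\frac{\xi_i^3}{6P_i^2}-\frac{\xi_i}{2P_i}\Bigr)
\end{align}
where $(\xi_1,\ldots,\xi_d)^\T=\Sigma^{-1/2}y$ and $\xi_k=-\sum_{i<k}\xi_i$. We consider sets of alternatives of the form
\begin{equation}\label{eq:Qset}
\mathcal Q=\{Q_{s,u}\colon u\in\Sp,\ s_-(u)\le s\le s_+(u)\}
\end{equation}
with continuous functions $0<s_-\le s_+$. Every compact subset of $\mathcal P\setminus\{P\}$ is contained in such a set.

\begin{theorem}\label{thm:region}
Let $k\ge3$, let $\K$ be a smooth convex body with $\gamma(\K)=1-\epsilon$, and let $\kappa\colon\mathcal Q\to\R$ be continuous. There are level-$\epsilon$ tests $\phi_n$ satisfying
\begin{equation}\label{eq:ach}
-\ln\beta_n(\phi_n,Q)\ge nD_Q-\sqrt nH(\theta_Q)+\frac k4\ln n+\kappa(Q)-o(1)
\end{equation}
uniformly on $\mathcal Q$ if, and only if,
\begin{equation}\label{eq:cond}
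\int_\Sp\max_{s_-(u)\le s\le s_+(u)}\frac{\kappa(Q_{s,u})-\kappa_\K(Q_{s,u})}{s}\,\nu(du)\le p_\K.
\end{equation}
If \eqref{eq:cond} holds, deterministic tests suffice. If it fails, \eqref{eq:ach} is impossible even along a subsequence.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sub:pf3}.\end{IEEEproof}

The next three results are proved in Section~\ref{sub:pf4}.

\begin{corollary}\label{cor:opt}
Let $k\ge3$. For every divergence $D$, every $\mathcal Q$ of the form \eqref{eq:Qset}, and every sequence of level-$\epsilon$ tests,
\begin{equation}
\liminf_{n\to\infty}\max_{Q\in\mathcal Q}\frac{\beta_n(\phi_n,Q)}{\beta_n^D(Q)}\ge1.
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:minimax}
Let $k\ge3$ and $\Delta>0$. Define $s(u)$ by $D_{\KL}(P\|Q_{s(u),u})=\Delta$. Choose $t>0$ so that $\K=\{y\colon s(u)\,u\cdot y\le t\text{ for all }u\in\Sp\}$ has $\gamma(\K)=1-\epsilon$. Then $\K$ is smooth and, with the minimum taken over all level-$\epsilon$ tests,
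\begin{equation}
-\ln\min_\phi\sup_{Q\colon D_Q\ge\Delta}\beta_n(\phi,Q)=n\Delta-t\sqrt n+\frac k4\ln n+\frac{p_\K+\int_\Sp\kappa_\K(Q_{s(u),u})\,s(u)^{-1}\nu(du)}{\int_\Sp s(u)^{-1}\nu(du)}+o(1).
\end{equation}
\end{corollary}

The pointwise analogue of Corollary~\ref{cor:opt} is false. The phenomenon resembles Hodges' superefficient estimator \cite{LC53}, but here the gain occurs at every alternative.

\begin{proposition}\label{prop:hodges}
Let $k\ge3$, let $D$ be a divergence, and let $a_n=o(\sqrt n)$. There are level-$\epsilon$ tests such that, for every $Q\in\mathcal P\setminus\{P\}$, we have $\beta_n(\phi_n,Q)\le e^{-a_n}\beta_n^D(Q)$ for all $n\ge n_0(Q)$.
\end{proposition}

By Remark~\ref{rem:second}, a gain of order $\sqrt n$ at every $Q$ is impossible.

\section{Numerical Example}\label{sec:num}
Take $P=(0.15,0.6,0.25)$, $Q=(0.45,0.15,0.4)$, and $\epsilon=0.02$, as in \cite{HRK24}. The components of $\mathbf c=(\ln\frac8{15},\ln\frac{32}5)^\T$ are rationally independent, so $h_Q=0$. We have $q_0\approx7.824$, $V_Q\approx1.087$, and $M_Q\approx-0.585$. Corollary~\ref{cor:f} gives $\kappa_D\approx3.68$ for the Hoeffding test and $\kappa_D\approx4.38$ for Pearson's test. The two tests share their first three terms, yet the type-II error of the Hoeffding test is asymptotically about twice that of Pearson's test.

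\section{Proofs of the Main Results}\label{sec:proofs}
\subsection{Auxiliary Results}
The vector $X$ takes values in $\Lambda_n\triangleq\Lambda-n\Sigma^{1/2}\mathbf P$. Here $\Lambda\triangleq\Sigma^{1/2}\Z^d$ is a lattice with fundamental cell $\mathcal C\triangleq\Sigma^{1/2}[-\frac12,\frac12)^d$ of volume $|\mathcal C|=\prod_{i=1}^kP_i^{-1/2}$. Stirling's formula gives, uniformly for $x\in\Lambda_n$ with $y=x/\sqrt n$ in a bounded set,
\begin{equation}\label{eq:llt}
\Pr(X=x)=|\mathcal C|\,n^{-d/2}g(y)\bigl(1+n^{-1/2}p(y)+O(1/n)\bigr).
\end{equation}
We also use the Berry-Esseen theorem for convex sets \cite{B03}, which gives
\begin{equation}\label{eq:BE}
\sup_{\mathcal A\text{ convex}}|\Pr(Y\in\mathcal A)-\gamma(\mathcal A)|=O(n^{-1/2}).
\end{equation}

Let $h(u)\triangleq\inf\{t>0\colon t\in u\cdot\Lambda\}$, so that $h_{Q_{s,u}}=s\,h(u)$. The function $h$ is bounded. It is upper semicontinuous, because a nonzero inner product of $u$ with a lattice vector stays nonzero when $u$ is perturbed. It vanishes except at the countably many directions of dual lattice vectors. Hence, for $k\ge3$, it vanishes almost everywhere.

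The signed distance to the boundary of a convex body is $\delta(y)\triangleq\max_{u\in\Sp}(u\cdot y-H(u))$. For the rest of this subsection and in the appendices, let $\K$ be smooth with $\gamma(\K)=1-\epsilon$. (For $d=1$, every interval is smooth and $J=1$.) We use the following standard facts \cite[Secs.~2.5 and 3.2]{Sch14}. The function $\delta$ is smooth near $\partial\K$. Uniformly in $u\in\Sp$, for small $z\in\R$ and $v\perp u$, and for $u'\in\Sp$,
\begin{align}
\delta(y(u)+zu+v)&=z+\tfrac12v^\T R(u)^{-1}v+O(|z|^3+|v|^3)\label{eq:G1}\\
H(u')-u'\cdot y(u)&=\tfrac12(u'-u)^\T\nabla^2H(u)(u'-u)+O(|u'-u|^3).\label{eq:G2}
\end{align}
The left-hand side of \eqref{eq:G2} is positive for $u'\ne u$. By Blaschke's rolling theorem, there is an $R_1$ such that $\K\subseteq y(u)-R_1u+R_1\Ba$ for all $u\in\Sp$.

For $x\in\R^d$, put $W\triangleq\sqrt n\,\delta(x/\sqrt n)$ and let $U$ be a direction attaining the maximum in $\delta(x/\sqrt n)$. Inside $\Pr$ and $\E$, these are evaluated at $x=X$. For any fixed $M$ and large $n$, the direction $U$ is unique whenever $W\ge-M$, and then
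\begin{equation}\label{eq:normal}
x=\sqrt n\,y(U)+WU.
\end{equation}
For a continuous $\psi\colon\Sp\to\R$, define the test $\phi_n^\psi\triangleq\one\{W<\psi(U)\}$. For any test $\phi$, define the normalized type-II error
\begin{equation}\label{eq:rho}
\rho_n(\phi;s,u)\triangleq\beta_n(\phi,Q)\exp\Bigl\{nD_Q-\sqrt n\,sH(u)+\frac k4\ln n+\kappa_\K(Q)\Bigr\},\qquad Q=Q_{s,u}.
\end{equation}

\begin{lemma}\label{lem:II}
\begin{enumerate}
\item Let $k\ge2$. If $(s_n,u_n)\to(s,u)\in(0,\infty)\times\Sp$, then
\[
\limsup_{n\to\infty}\bigl|\ln\rho_n(\phi_n^\psi;s_n,u_n)-s\psi(u)\bigr|\le s\,h(u).
\]
\item Let $k\ge3$ and $Q=Q_{s,u}$. Then
\[
\rho_n(\phi_n^\psi;s,u)=e^{s\psi(u)}\,\Psi_{h_Q}\bigl(s\psi(u)+\sqrt n\,sH(u)-n\mathbf c^\T\mathbf P\bigr)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:II}.\end{IEEEproof}

Since $h$ is bounded, Part 1 and a subsequence argument show that $\ln\rho_n(\phi_n^\psi;s,u)=O(1)$ uniformly on compact sets of $(s,u)$.

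\begin{lemma}\label{lem:I}
For $k\ge3$, we have $\E[\phi_n^\psi]=1-\epsilon+n^{-1/2}\bigl(p_\K+\int\psi\,d\nu\bigr)+o(n^{-1/2})$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:I}.\end{IEEEproof}

\begin{lemma}\label{lem:conv}
Let $k\ge3$, and let $s\colon\Sp\to(0,\infty)$ and $\psi\colon\Sp\to\R$ be continuous. Every sequence of level-$\epsilon$ tests satisfies
\[
\liminf_{n\to\infty}\int_\Sp\frac{e^{-s(u)\psi(u)}\rho_n(\phi_n;s(u),u)-1}{s(u)}\,\nu(du)\ge-p_\K-\int\psi\,d\nu.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sub:pf1}
Take $\K=\{y\colon y^\T By\le q\}$. For this ellipsoid,
\begin{equation}\label{eq:ell}
H(u)=\sqrt{q\,u^\T B^{-1}u},\qquad y(u)=\frac{qB^{-1}u}{H(u)},\qquad J(u)=\frac{q^d}{H(u)^{d+1}\det B}.
\end{equation}
Let $\psi_D(u)\triangleq-H(u)\,C_D(\Sigma^{-1/2}y(u))/(2q)$. The functions $p$ and $\psi_D$ are odd, while $\K$ and $\nu$ are symmetric. Hence
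\begin{equation}\label{eq:odd}
p_\K=0,\qquad\int\psi_D\,d\nu=0.
\end{equation}

Fix $t\in\R$ and consider the threshold $r=q/n+tn^{-3/2}$. The two properties of $D$ imply that $D(T\|P)$ is at least a positive constant times $|\mathbf T-\mathbf P|^2$. So both this test and the tests $\phi_n^\psi$ accept only when $Y$ lies in a bounded set. On that set, \eqref{eq:taylor} gives
\begin{equation}\label{eq:stat}
\sqrt n\bigl(nD(P_{Z^n}\|P)-q\bigr)=\sqrt n(Y^\T BY-q)+C_D(\Sigma^{-1/2}Y)+O(n^{-1/2}).
\end{equation}
The first term on the right has the sign of $W$, and its modulus is at least a positive constant times $|W|$. The second term is bounded. Hence, for a large constant $M$, the test accepts when $W<-M$ and rejects when $W>M$. For $|W|\le M$, \eqref{eq:normal} and \eqref{eq:ell} turn \eqref{eq:stat} into
\[
\frac{2q}{H(U)}\bigl(W-\psi_D(U)\bigr)+O(n^{-1/2}).
\]
Thus, for every $\eta>0$ and large $n$, the test with threshold $r$ lies between the two tests $\phi_n^\psi$ with $\psi=\psi_D+tH/(2q)\pm\eta$.

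Let $k\ge3$. By Lemma~\ref{lem:I} and \eqref{eq:odd}, for large $n$ the threshold $r$ has level $\epsilon$ if $t>0$, and it does not if $t<0$. Since the acceptance regions are nested, for every $\eta>0$ and large $n$,
\begin{equation}\label{eq:sand}
\phi_n^{\psi_D-\eta}\le\phi_n^D\le\phi_n^{\psi_D+\eta}.
\end{equation}
For $k=2$, we use \eqref{eq:BE} in place of Lemma~\ref{lem:I}. It gives the same conclusion about $r$ when $|t|$ is large, so \eqref{eq:sand} holds for some fixed $\eta$.

For $Q=Q_{s,u}$, \eqref{eq:ell} gives $sH(u)=\sqrt{qS_Q}$ and $y(u)=-\sqrt{q/S_Q}\,\Sigma^{1/2}\mathbf b$. Substituting into $\psi_D$ and \eqref{eq:kappaK},
\[
s\psi_D(u)=\frac{qC_D(\mathbf b)}{2S_Q},\qquad\kappa_\K(Q)-s\psi_D(u)=\kappa_D(Q).
\]
Part 1 now follows from \eqref{eq:sand} and Lemma~\ref{lem:II}, Part 1. Part 2 follows from \eqref{eq:sand} and Lemma~\ref{lem:II}, Part 2, on letting $\eta\downarrow0$, because $\ln\Psi_{h_Q}$ is uniformly continuous.

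\subsection{Proof of Theorem~\ref{thm:third}}\label{sub:pf2}
We use two results from convex geometry.
\begin{itemize}
\item For every convex body and $\lambda\ge1$, there is a polytope $\Pi$ with $O(\lambda^{(d-1)/2})$ facets such that $\K\subseteq\Pi\subseteq\K+\lambda^{-1}\Ba$ \cite{D74}.
\item Suppose $r_0\Ba\subseteq\K$ and $0<\varrho<r_0$. The points of $\partial\K$ that lie on a ball of radius $\varrho$ contained in $\K$ carry at least a fraction $(1-\varrho/r_0)^{d-1}$ of the surface measure \cite{M74,SW90}.
\end{itemize}
Translate $Y$, $\K$, and $g$ together so that $r_0\Ba\subseteq\K$ for some $r_0>0$. This leaves the differences $H(u)-u\cdot y$ unchanged.

\emph{Step 1: Reduction to priors.} Let $\lambda=s\sqrt n$. For a probability measure $\mu$ on $\Sp$, define
\[
f_\mu(y)\triangleq\frac1\lambda\ln\int_\Sp e^{\lambda(u\cdot y-H(u))}\mu(du),\qquad m_\mu\triangleq\int f_\mu\,d\omega.
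\]
The function $f_\mu$ is convex and $f_\mu\le\delta$. By definition, $F(\lambda)=-\lambda\sup_\mu m_\mu\ge0$. The level-$\epsilon$ tests form a compact convex set, so \eqref{eq:tilt} and the minimax theorem give
\begin{equation}\label{eq:mm}
e^{-T_n}=\sup_\mu\min_\phi\E\bigl[\phi\,e^{\lambda f_\mu(Y)}\bigr].
\end{equation}

Let $\mathcal U$ be the set of outer facet normals of $\Pi$, and let $\mu_0$ be uniform on $\mathcal U$. For each $y\in\partial\K$, some $u\in\mathcal U$ has $H(u)-u\cdot y\le1/\lambda$. Otherwise $\Pi$ would contain a ball of radius greater than $1/\lambda$ centered at $y$. Hence $\lambda f_{\mu_0}\ge-1-\ln|\mathcal U|$ on $\partial\K$, which proves the upper bound on $F$.

Replacing $\mu$ by $(\mu+\mu_0)/2$ lowers $\lambda f_\mu$ by at most $\ln2$ at every point. At a cost of $O(1)$ in both $T_n$ and $F(\lambda)$, we may therefore restrict attention to priors with
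\begin{equation}\label{eq:prior}
-\eta\le f_\mu\le0\ \text{ on }\partial\K,\qquad\eta\triangleq(k\ln n)/\lambda.
\end{equation}
We drop the index $\mu$. All estimates below are uniform over such priors.

\emph{Step 2: The distribution of $f(Y)$.} Let $a_0$ be the integral of $g$ over $\partial\K$. We claim that
\begin{equation}\label{eq:claim}
\Pr(f(Y)\le t)=1-\epsilon+a_0(t-m)+O(n^{-1/2}),\qquad|t|\le3\eta.
\end{equation}
For $y\in\partial\K$, consider the convex function $\varphi(r)\triangleq f((1+r)y)$, $r\ge-1$. It satisfies $\varphi(-1)\le-r_0$ and $-\eta\le\varphi(0)\le0$. Therefore $\varphi(r)\le r\,r_0$ for $r\le0$, and $\varphi(r)\ge-\eta+r(r_0-\eta)$ for $r\ge0$. It follows that $\{\varphi\le t\}=[-1,r_t(y)]$, where $r_t(y)=O(\eta)$ and $\varphi(r_t(y))=t$.

Call $y$ \emph{good} if it lies on a ball of radius $\varrho=\sqrt\eta$ contained in $\K$. The other boundary points have surface measure $O(\sqrt\eta)$. Let $\mathbf n$ be the outer normal at $y$, which is unique almost everywhere, and put $a(y)\triangleq y\cdot\mathbf n$. At a good point,
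\[
\varphi(r)\le\delta((1+r)y)\le|ry+\varrho\mathbf n|-\varrho\le ra(y)+\frac{r^2|y|^2}{2\varrho}.
\]
So the convex function $\varphi(r)-ra(y)$ is at most $O(\eta)$ for $|r|\le\eta^{3/4}$, and it is at least $-\eta$ at $r=0$. By convexity, it differs from its value at zero by $O(\eta^{1/4}|r|)$ on this interval. Taking $r=r_t(y)$ gives
\[
a(y)r_t(y)=t-f(y)+O(\eta^{5/4}).
\]
Integrating along rays, with $dy$ denoting surface measure, we obtain
\[
\gamma\{f\le t\}-\gamma(\K)=\int_{\partial\K}a(y)\int_0^{r_t(y)}g((1+r)y)(1+r)^{d-1}dr\,dy=a_0(t-m)+O(\eta^{5/4}).
\]
The set $\{f\le t\}$ is convex and $\eta^{5/4}=o(n^{-1/2})$, so \eqref{eq:BE} yields \eqref{eq:claim}.

\emph{Step 3: The optimal test for a given prior.} By \eqref{eq:claim}, there is a constant $M$ such that
\[
\Pr(f(Y)\le m-M/\lambda)\le1-\epsilon-n^{-1/2},\qquad\Pr(f(Y)\le m+M/\lambda)\ge1-\epsilon.
\]
By the first inequality, every level-$\epsilon$ test has $\E[\phi e^{\lambda f(Y)}]\ge n^{-1/2}e^{\lambda m-M}$.

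By the second, $\phi=\one\{f(Y)\le m+M/\lambda\}$ has level $\epsilon$. Cover $(m-\eta,m+M/\lambda]$ by consecutive intervals of length $1/\lambda$. By \eqref{eq:claim}, $f(Y)$ falls in each with probability $O(n^{-1/2})$. The event $f(Y)\le m-\eta$ contributes at most $n^{-k}e^{\lambda m}$. Summing a geometric series gives $\E[\phi e^{\lambda f(Y)}]=O(n^{-1/2}e^{\lambda m})$.

Inserting both bounds in \eqref{eq:mm} proves the theorem.

\subsection{Proof of Theorem~\ref{thm:region}}\label{sub:pf3}
\emph{Achievability.} Let $\psi^*(u)$ be the minimum of $(\kappa_\K-\kappa)(Q_{s,u})/s$ over $s_-(u)\le s\le s_+(u)$. This function is continuous, and \eqref{eq:cond} says that $p_\K+\int\psi^*d\nu\ge0$.

Fix $j\in\mathbb N$. The function $\psi^*+1/j-h$ is bounded and lower semicontinuous, so it is an increasing limit of continuous functions. It equals $\psi^*+1/j$ almost everywhere. Hence there is a continuous $\psi_j$ with
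\[
\psi_j\le\psi^*+1/j-h,\qquad p_\K+\int\psi_j\,d\nu>0.
\]
By Lemma~\ref{lem:I}, $\phi_n^{\psi_j}$ has level $\epsilon$ for large $n$. By Lemma~\ref{lem:II}, Part 1, and the compactness of $\mathcal Q$,
\[
\limsup_{n\to\infty}\max_{Q_{s,u}\in\mathcal Q}\bigl\{\ln\rho_n(\phi_n^{\psi_j};s,u)-(\kappa_\K-\kappa)(Q_{s,u})\bigr\}\le\frac{\max s_+}j.
\]
Letting $j$ grow sufficiently slowly with $n$ gives \eqref{eq:ach}.

\emph{Converse.} Suppose that \eqref{eq:ach} holds along a subsequence. Let $s(\cdot)$ be continuous with $s_-\le s\le s_+$, and put $\psi(u)=(\kappa_\K-\kappa)(Q_{s(u),u})/s(u)$. Along the subsequence, $e^{-s(u)\psi(u)}\rho_n(\phi_n;s(u),u)\le1+o(1)$ uniformly in $u$. Lemma~\ref{lem:conv} then gives
\[
\int_\Sp\frac{(\kappa-\kappa_\K)(Q_{s(u),u})}{s(u)}\,\nu(du)\le p_\K.
\]
The smallest maximizer in \eqref{eq:cond} is a measurable function of $u$. It is therefore an almost-everywhere limit of continuous functions, which we may truncate to lie between $s_-$ and $s_+$. Bounded convergence yields \eqref{eq:cond}.

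\subsection{Proofs of Corollaries~\ref{cor:opt} and \ref{cor:minimax} and Proposition~\ref{prop:hodges}}\label{sub:pf4}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:opt}]
Let $\K$ and $\psi_D$ be as in Section~\ref{sub:pf1}, and take $s=s_-$. Put
\[
I_n(\phi)\triangleq\int_\Sp s(u)^{-1}e^{-s(u)\psi_D(u)}\rho_n(\phi;s(u),u)\,\nu(du).
\]
Lemma~\ref{lem:conv} and \eqref{eq:odd} give $\liminf I_n(\phi_n)\ge\int s^{-1}d\nu$. Since $h=0$ almost everywhere, Theorem~\ref{thm:exact} and bounded convergence give $I_n(\phi_n^D)\to\int s^{-1}d\nu$. The maximum in the corollary is at least $I_n(\phi_n)/I_n(\phi_n^D)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:minimax}]
By \eqref{eq:tilt} with $n=1$ and $\phi\equiv1$, the map $\theta_Q\mapsto D_Q$ is a cumulant generating function. It is smooth with positive-definite Hessian, vanishes at the origin, and tends to infinity. Its sublevel set at height $\Delta$ is thus a convex body with smooth, positively curved boundary. The function $H$ is $t$ times the gauge of this body. Hence $\K$ is smooth, and $H(\theta_Q)=t$ whenever $D_Q=\Delta$.

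Theorem~\ref{thm:region} with $s_-=s_+=s(\cdot)$ and constant $\kappa$ gives the stated expansion for the supremum over $D_Q=\Delta$. It remains to check that the other alternatives do not matter for the tests of Section~\ref{sub:pf3}. These accept only if $|X|\le M\sqrt n$, for some constant $M$. By \eqref{eq:tilt} and the convexity of $s\mapsto D_{Q_{s,u}}$, for $s\ge s(u)$ and large $n$,
\[
\frac{\partial}{\partial s}\ln\beta_n(\phi_n,Q_{s,u})\le M\sqrt n-\frac{n\Delta}{s(u)}<0.
\]
So their worst alternative has $D_Q=\Delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:hodges}]
Let $\K$ be the ellipsoid of Section~\ref{sub:pf1}. Since $d\ge2$, there are pairwise disjoint nonempty open sets $\mathcal V_1,\mathcal V_2,\ldots\subset\Sp$. Pick $u_j\in\mathcal V_j$. By strict convexity and compactness, a small closed ball $\mathcal B_j$ centered at $y(u_j)$ satisfies $\max_{y\in\mathcal B_j}u\cdot y<H(u)$ for all $u\notin\mathcal V_j$. Also, $\gamma(\K\cup\mathcal B_j)>1-\epsilon$. Hence, for small $\eta_j>0$, the set $\mathcal A_j\triangleq\{\delta\le-\eta_j\}\cup\mathcal B_j$ satisfies
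\[
\gamma(\mathcal A_j)>1-\epsilon,\qquad\max_{y\in\mathcal A_j}u\cdot y\le H(u)-\eta_j\quad\text{for all }u\notin\mathcal V_j.
\]
Choose $n_1<n_2<\cdots$ so that, for $n\ge n_j$, we have $\Pr(Y\in\mathcal A_j)\ge1-\epsilon$ and $\eta_j\sqrt n\ge j(|a_n|+\ln n)$. Let $\phi_n=\one\{Y\in\mathcal A_j\}$ for $n_j\le n<n_{j+1}$, and $\phi_n\equiv1$ for $n<n_1$.

Each $u$ lies in at most one $\mathcal V_j$. So for fixed $Q=Q_{s,u}$ and large $n$, \eqref{eq:tilt} gives
\[
-\ln\beta_n(\phi_n,Q)\ge nD_Q-\sqrt{nqS_Q}+sj(|a_n|+\ln n).
\]
Since $j\to\infty$ with $n$, comparison with \eqref{eq:O1} proves the claim.
\end{IEEEproof}

\section{Summary and Conclusions}\label{sec:concl}
Every divergence test has third-order term $\frac k4\ln n$, and for $k\ge3$ its type-II error is given up to a factor $1+o(1)$ by \eqref{eq:exact}. No test with a Pareto-optimal second-order term has a larger uniform third-order term. For smooth bodies, a gain in the constant term in some directions must be paid for in others, exactly as prescribed by \eqref{eq:cond}. For $k=2$, and for convex bodies that are not smooth, we have determined the expansion only up to $O(1)$. We have not quantified the rate at which the $o(1)$ terms vanish.

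\appendices
\section{Proof of Lemma~\ref{lem:II}}\label{app:II}
Choose linear isometries $O_n\colon\R^{d-1}\to u_n^\perp$ that converge to an isometry $O$ onto $u^\perp$. Give $x\in\R^d$ the coordinates $(z,v)\in\R\times\R^{d-1}$ defined by
\[
x=\sqrt n\,y(u_n)+zu_n+n^{1/4}O_nv.
\]
Let $\mu_n$ put mass $|\mathcal C|n^{-(d-1)/4}$ at the coordinates of each point of $\Lambda_n$. This mass is the $(z,v)$-volume of a cell $x+\mathcal C$. Put $N(s,u)\triangleq s^{k/2}(2\pi)^{-(d-1)/2}J(u)^{-1/2}$. By \eqref{eq:tilt}, \eqref{eq:kappaK}, and \eqref{eq:rho},
\begin{equation}\label{eq:rhoint}
\rho_n\triangleq\rho_n(\phi_n^\psi;s_n,u_n)=N(s_n,u_n)\int\one\{W<\psi(U)\}\,\pi_n\,e^{s_nz}\,d\mu_n
\end{equation}
where $\pi_n\triangleq n^{d/2}\Pr(X=x)/(|\mathcal C|\,g(y(u_n)))$. By \eqref{eq:llt}, $\pi_n$ is bounded on the acceptance region.

\emph{Step 1: Localization.} Let $M=\max|\psi|$. By Blaschke's theorem, accepted points satisfy
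\[
(R_1\sqrt n+z)^2+\sqrt n|v|^2\le(R_1\sqrt n+M)^2.
\]
For large $n$, this implies $z\le M$ and $|v|^2\le4R_1(M-z)$. The cells are disjoint, so $\mu_n\{|z-z_0|\le1,\ |v|\le t\}=O((1+t)^{d-1})$ uniformly in $n$, $z_0$, and $t$. The part of \eqref{eq:rhoint} with $z<-L$ is thus at most a constant times $\sum_{j\ge L-1}j^{(d-1)/2}e^{-sj/2}$. This tends to zero as $L\to\infty$, uniformly in large $n$.

On compact sets of $(z,v)$, \eqref{eq:llt} and \eqref{eq:G1} give, uniformly,
\[
\pi_n\to1,\qquad U\to u,\qquad W\to z+\ell(v),\qquad\text{where }\ell(v)\triangleq\tfrac12(Ov)^\T R(u)^{-1}Ov.
\]
Every subsequence has a further subsequence along which $\mu_n$ converges vaguely to a measure $\mu$, and it suffices to argue along such subsequences. Define the nondecreasing function
\[
\Phi(t)\triangleq N(s,u)\int\one\{z+\ell(v)<t\}\,e^{sz}\,d\mu.
\]
Then, for every $\eta>0$,
\begin{equation}\label{eq:Phi}
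\Phi(\psi(u)-\eta)\le\liminf\rho_n\le\limsup\rho_n\le\Phi(\psi(u)+\eta).
\end{equation}
With Lebesgue measure in place of $\mu$, a Gaussian integral shows that $\Phi(t)$ would equal $e^{st}$.

\emph{Step 2: The limit measure.} Shifting $x$ by $\zeta$ shifts $(z,v)$ by $(u\cdot\zeta,0)+o(1)$, uniformly for bounded $\zeta$. This has two consequences.
\begin{itemize}
\item[(i)] Since $\Lambda_n$ is invariant under $\Lambda$, the measure $\mu$ is invariant under shifts of $z$ by elements of $u\cdot\Lambda$.
\item[(ii)] Since the cells tile $\R^d$, averaging the $z$-shifts of $\mu$ by $u\cdot\zeta$, with $\zeta$ uniform on $\mathcal C$, gives Lebesgue measure.
\end{itemize}
Let $\ell_0>0$ belong to $u\cdot\Lambda$, and let $\bar\mu$ be the average of the $z$-shifts of $\mu$ by amounts in $[0,\ell_0]$. By (i), $\bar\mu$ is invariant under all $z$-shifts, so the averaging in (ii) leaves it unchanged. The two averagings commute. Hence $\bar\mu$ is Lebesgue measure, and
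\[
e^{st}=\frac1{\ell_0}\int_0^{\ell_0}e^{sa}\,\Phi(t-a)\,da,\qquad t\in\R.
\]
The right-hand side lies between $\Phi(t-\ell_0)$ and $e^{s\ell_0}\Phi(t)$. Therefore $|\ln\Phi(t)-st|\le s\ell_0$ for all $t$. Taking the infimum over $\ell_0$ and using \eqref{eq:Phi} proves Part 1. It also proves Part 2 when $h(u)=0$.

\emph{Step 3: The lattice case.} Let $(s_n,u_n)=(s,u)$ and $h=h(u)>0$. Then $\mu_n$ is supported on $z\in z_n+h\Z$, where $sz_n=n\mathbf c^\T\mathbf P-\sqrt n\,sH(u)$. Pass to a subsequence along which $z_n\to z_*$ modulo $h$. The measure $\mu$ is then $h$-periodic in $z$ and supported on $z\in z_*+h\Z$. Its average over a period is Lebesgue measure, so on each of these hyperplanes it is $h$ times Lebesgue measure. The set $\{v\colon\ell(v)<t\}$ has volume $(2\pi)^{(d-1)/2}J(u)^{1/2}t_+^{k/2-1}/\Gamma(k/2)$. Summing over the hyperplanes,
\[
\Phi(t)=e^{st}\,\Psi_{sh}\bigl(s(t-z_*)\bigr).
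\]
This is continuous in $t$ and $z_*$ for $k\ge3$, so \eqref{eq:Phi} proves Part 2.

\section{Proof of Lemma~\ref{lem:I}}\label{app:I}
\emph{Step 1: Mixtures.} For continuous $a\colon\Sp\to\R$ and $s\colon\Sp\to(0,\infty)$, define
\begin{equation}\label{eq:L}
L_n(x)\triangleq\int_\Sp a(u)\Bigl(\frac{s(u)\sqrt n}{2\pi}\Bigr)^{\frac{d-1}2}J(u)^{1/2}\,e^{s(u)(u\cdot x-\sqrt nH(u))}\,du.
\end{equation}
By \eqref{eq:tilt}, \eqref{eq:kappaK}, and \eqref{eq:rho}, every test satisfies
\begin{equation}\label{eq:ident}
\sqrt n\,\E[\phi L_n(X)]=\int_\Sp\frac{a(u)}{s(u)}\,\rho_n(\phi;s(u),u)\,\nu(du).
\end{equation}
By \eqref{eq:normal},
\begin{equation}\label{eq:expo}
u\cdot x-\sqrt nH(u)=W\,u\cdot U-\sqrt n\bigl(H(u)-u\cdot y(U)\bigr).
\end{equation}
Laplace's method at $u=U$, with the Hessian given by \eqref{eq:G2}, shows that for each fixed $M$,
\begin{equation}\label{eq:laplace}
L_n(x)=a(U)e^{s(U)W}+o(1)\quad\text{uniformly on }|W|\le M.
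\end{equation}

\emph{Step 2: The boundary layer.} Apply \eqref{eq:ident} with $s\equiv1$ and $\phi=\one\{t_1\le W<t_2\}$, which is the difference of two tests $\phi_n^\psi$. By Lemma~\ref{lem:II}, $\rho_n(\phi;1,u)$ is uniformly bounded and tends to $e^{t_2}-e^{t_1}$ for almost every $u$. Taking $a\equiv1$ and using \eqref{eq:laplace} shows that $\Pr(t_1\le W<t_2)=O(n^{-1/2})$. For general $a$, it then follows that
\[
\sqrt n\,\E\bigl[a(U)e^W\one\{t_1\le W<t_2\}\bigr]\to(e^{t_2}-e^{t_1})\int a\,d\nu.
\]
Every continuous function of compact support on $\Sp\times\R$ is a uniform limit of linear combinations of such functions of $(U,W)$, all supported in one compact set. So $\sqrt n$ times the law of $(U,W)$ converges vaguely to $\nu(du)\,dw$. Consequently,
\begin{equation}\label{eq:layer}
\sqrt n\,\E[G(U,W)]\to\int_\Sp\int_\R G(u,w)\,dw\,\nu(du)
\end{equation}
for every bounded, compactly supported $G$ that is continuous almost everywhere. The choice $G=\one\{w<\psi(u)\}-\one\{w<0\}$ reduces the lemma to the case $\psi=0$.

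\emph{Step 3: The case $\psi=0$.} Let $g_n\triangleq g\,(1+n^{-1/2}p)$, and let $\zeta$ be uniform on $\mathcal C$. Since the cells tile $\R^d$,
\[
1-\epsilon+\frac{p_\K}{\sqrt n}=\int_\K g_n=\sum_{x\in\Lambda_n}|\mathcal C|n^{-d/2}\,\E_\zeta\Bigl[g_n\Bigl(\frac{x+\zeta}{\sqrt n}\Bigr)\one\{W(x+\zeta)<0\}\Bigr].
\]
Let $M>\sup_{\zeta\in\mathcal C}|\zeta|$, and note that $W(\cdot)$ is $1$-Lipschitz. There are three kinds of terms.
\begin{itemize}
\item If $W(x)>M$, the term vanishes.
\item If $W(x)<-M$, the indicator equals one. Since $\zeta$ has mean zero, \eqref{eq:llt} shows that the term is $\Pr(X=x)(1+O(1/n))$.
\item If $|W(x)|\le M$, then $W(x+\zeta)=W+U\cdot\zeta+O(n^{-1/2})$. The density of $u\cdot\zeta$ is bounded uniformly in $u\in\Sp$. So the term is $\Pr(X=x)\bigl(\Pr_\zeta(W+U\cdot\zeta<0)+O(n^{-1/2})\bigr)$.
\end{itemize}
As $\Pr(|W|\le M)=O(n^{-1/2})$, we obtain
\[
\Pr(W<0)=1-\epsilon+\frac{p_\K}{\sqrt n}+\E[G(U,W)]+O(1/n)
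\]
with $G(u,w)\triangleq\one\{w<0\}-\Pr_\zeta(w+u\cdot\zeta<0)$. This function is bounded, compactly supported, and continuous for $w\ne0$. By the symmetry of $\mathcal C$, it is odd in $w\ne0$. Hence \eqref{eq:layer} gives $\E[G(U,W)]=o(n^{-1/2})$, which completes the proof.

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}
Take $a=e^{-s\psi}$ in \eqref{eq:L}, and write $L_n$ for $L_n(X)$. Since $0\le\phi_n\le1$, we have $\phi_nL_n\ge\phi_n-(1-L_n)_+$. Thus
\begin{equation}\label{eq:lagr}
\E[\phi_nL_n]\ge1-\epsilon-\E[(1-L_n)_+].
\end{equation}
Fix $M>\max|\psi|$. We bound $(1-L_n)_+$ on three regions.
\begin{itemize}
\item On $W<-M$, it is at most one.
\item On $|W|\le M$, it equals $(1-e^{s(U)(W-\psi(U))})_+ + o(1)$ by \eqref{eq:laplace}.
\item On $W>M$, restrict the integral \eqref{eq:L} to $u\cdot U\ge0$ and replace $W$ by $M$ in \eqref{eq:expo}. This can only decrease $L_n$. Laplace's method then gives $L_n\ge e^{s(U)(M-\psi(U))}-o(1)$ uniformly, so $(1-L_n)_+=0$ for large $n$.
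\end{itemize}
By \eqref{eq:layer},
\begin{align*}
\limsup_{n\to\infty}\sqrt n\bigl(\E[(1-L_n)_+]-\Pr(W<0)\bigr)&\le\int_\Sp\int_{-M}^M\Bigl[\bigl(1-e^{s(u)(w-\psi(u))}\bigr)_+-\one\{w<0\}\Bigr]dw\,\nu(du)\\
&=\int_\Sp\Bigl(\psi-\frac{1-e^{-s(M+\psi)}}{s}\Bigr)d\nu.
\end{align*}
Let $M\to\infty$. By Lemma~\ref{lem:I}, $\sqrt n(\Pr(W<0)-1+\epsilon)\to p_\K$. Therefore \eqref{eq:lagr} yields
\[
\liminf_{n\to\infty}\sqrt n\,\E[\phi_nL_n]\ge-p_\K-\int\psi\,d\nu+\int s^{-1}d\nu.
\]
By \eqref{eq:ident}, this is the assertion of the lemma.

\end{document}
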